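# On the Chow ring of a Calabi–Yau threefold

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a projective manifold of dimension $n\ge 2$ with trivial canonical bundle. The group $CH_0(X)$ of $0$-cycles modulo rational equivalence is then infinite-dimensional. On a K3 surface, Beauville found that the products of divisors nevertheless span a subgroup of rank one [B1], and he showed with Voisin that $c_2(X)$ is proportional to them [B-V].

It is an open question whether the products of $n$ divisors behave in the same way on every Calabi–Yau manifold. The answer is positive for Calabi–Yau hypersurfaces in projective space (Voisin [V]), for general complete intersections (Fu [F]), and for general hypersurfaces in rational homogeneous varieties (Bazhov [Ba]). These proofs use the geometry of the ambient space. The restriction to $0$-cycles is necessary: on a Calabi–Yau threefold, a quadratic polynomial in divisors can vanish in cohomology without vanishing in the Chow ring [B2].

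This note gives an answer in dimension three under an intrinsic hypothesis. A *Calabi–Yau threefold* is a smooth complex projective threefold with $\omega_X\cong\mathcal O_X$ and $H^1(X,\mathcal O_X)=0$.

**Theorem.** *Let $X$ be a Calabi–Yau threefold whose cone of effective divisors is finitely generated. Then the image of the intersection product*
$$\operatorname{Pic}(X)\otimes\operatorname{Pic}(X)\otimes\operatorname{Pic}(X)\longrightarrow CH_0(X)$$
*is infinite cyclic.*

The hypothesis holds when $X$ is a Mori dream space [H-K]. According to the Morrison–Kawamata cone conjecture [K2], it should hold whenever $X$ has finitely many birational automorphisms.

When the Picard number is at least 2, we construct a class $\xi_X$ of degree 1 such that the triple products, and also the classes $c_2(X)\cdot D$, are multiples of $\xi_X$. The boundary of the effective cone provides either enough surfaces to play the part of the rational curves of a K3 surface (Proposition 1), or a fibration on a birational model of $X$ (Proposition 2).

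This falls short of the full question, even in dimension three. The cases left aside are described at the end.

## Proofs

Throughout, $X$ is a Calabi–Yau threefold. The group $CH_0(X)$ has no torsion [R], so we may use rational coefficients. We put $N^1(X)=\operatorname{Pic}(X)\otimes\mathbf Q$. This is also the space of divisors modulo numerical equivalence, and we denote its dimension by $\rho(X)$.

A *model* of $X$ is a threefold obtained from $X$ by a finite sequence of flops. It is again a Calabi–Yau threefold [Ko], and we identify its groups $N^1$ and $CH_0$ with those of $X$. A *fibration* is a surjective morphism with connected fibres onto a normal projective curve or surface. A subvariety is *vertical* if it does not dominate the base, except that by a *vertical curve* we always mean a curve contained in a fibre.

We use two consequences of the minimal model program and of log abundance for threefolds ([K-M], [KMM]; see also [K2]).

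**(A)** Let $X\to B$ be a morphism to a projective variety, possibly a point, and let $M$ be a divisor such that $|M|$ is non-empty and has no fixed component. After a finite sequence of flops over $B$, the divisor $M$ becomes semi-ample over $B$.

**(B)** A prime divisor $D$ such that $h^0(mD)=1$ for all $m\geq 1$ is uniruled.

Indeed, by abundance the minimal model program for $(X,\varepsilon D)$ must contract $D$, and [K1] applies.

We say that $X$ is *of type* (F) if one of its models has a fibration whose general fibre is a curve of genus one or a K3 surface. The Theorem is a consequence of the two statements below.

**Proposition 1.** *Assume that $X$ is not of type* (F), *and that:*

a) *the prime divisors which are not big span $N^1(X)$;*

b) *some ample class is a positive combination of such divisors.*

*Then all points of $X$ lying on a rational curve have the same class $\xi_X$. For every divisor $D$ and every $1$-cycle $\gamma$, we have $D\cdot\gamma=\deg(D\cdot\gamma)\,\xi_X$.*

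**Proposition 2.** *Assume that $X$ is of type* (F). *There is a class $\xi_X\in CH_0(X)$ of degree $1$ such that $D_1\cdot D_2\cdot D_3$ and $c_2(X)\cdot D_1$ are multiples of $\xi_X$ for all divisors $D_1,D_2,D_3$.*

*Proof of the Theorem.* There is nothing to prove if $\rho(X)=1$. Suppose $\rho(X)\ge2$. The effective cone is closed, strictly convex and of full dimension, and its interior consists of the big classes. It is generated by its extremal rays. These lie on its boundary and are spanned by prime divisors, so a) and b) hold. One of the two Propositions therefore applies. The degree map then embeds the image of the intersection product into $\mathbf Z$, and this image is not zero. ∎

A surface in $X$ is *constant cycle* if all its points have the same class in $CH_0(X)$; the terminology is that of [H]. It is enough to check this on a dense open subset. If $S$ is constant cycle of class $\xi$, then $S\cdot\gamma$ is a multiple of $\xi$ for every $1$-cycle $\gamma$, because it is supported on $S$.

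Call an irreducible surface *tame* if its desingularization $\widetilde S$ has $p_g=0$ and is not of general type. Uniruled surfaces are tame. For a tame surface, the group of degree zero $0$-cycles on $\widetilde S$ is isomorphic to $\operatorname{Alb}(\widetilde S)$, by [BKL].

On a K3 surface, the argument of [B1] rests on the connectedness of an ample divisor. In dimension three we can also use the vanishing of its first cohomology group.

**Lemma 1.** *Let $W$ be the support of an effective ample $\mathbf Q$-divisor on $X$. If each component of $W$ is tame or constant cycle, then $W$ is constant cycle.*

*Proof.* The threefold $X\smallsetminus W$ is smooth and affine, so $H^i_c(X\smallsetminus W,\mathbf Q)=0$ for $i\le2$. Hence $W$ is connected and $H^1(W,\mathbf Q)=H^1(X,\mathbf Q)=0$.

Let $\widetilde W$ be the disjoint union of desingularizations of the components of $W$. Let $R$ be obtained in the same way from $\widetilde W\times_W\widetilde W$, with projections $p_1,p_2:R\to\widetilde W$. For such a disjoint union, write $\operatorname{Alb}$ for the product of the Albanese varieties of the components.

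By hypothesis, the push-forward to $X$ of the $0$-cycles of degree zero on each component of $\widetilde W$ factors through a homomorphism
$$\Phi:\operatorname{Alb}(\widetilde W)\longrightarrow CH_0(X).$$
Since $p_1$ and $p_2$ induce the same map $R\to X$, the homomorphism $\Phi$ vanishes on the image of
$$p_{1*}-p_{2*}:\operatorname{Alb}(R)\longrightarrow\operatorname{Alb}(\widetilde W).$$

By cohomological descent [D, §8], the kernel of
$$p_1^*-p_2^*:H^1(\widetilde W,\mathbf Q)\longrightarrow H^1(R,\mathbf Q)$$
is the weight one quotient of $H^1(W,\mathbf Q)$, which is zero. Thus $p_{1*}-p_{2*}$ is surjective, and $\Phi=0$. Each component of $W$ is therefore constant cycle, and their classes agree because $W$ is connected. ∎

**Lemma 2.** *Let $\pi:X\to\mathbf P^1$ be a fibration, and let $F$ be a scheme-theoretic fibre. Either $F$ is an integral surface with at most rational double points, or all its components are tame. If the general fibre is an abelian surface, the second case occurs for some fibre.*

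*Proof.* We have $\omega_F\cong\mathcal O_F$. Since $H^1(\mathcal O_X)=0$, we also have $h^0(\mathcal O_F)=1+h^1(\mathcal O_X(-F))$. This number does not depend on the fibre, so it equals $1$.

Let $S$ be a component of $F$, and let $\nu:\widetilde S\to S$ be the minimal resolution of its normalization. Duality gives inclusions
$$\nu_*\omega_{\widetilde S}\subset\omega_S\subset\omega_F\cong\mathcal O_F .$$
If $p_g(\widetilde S)\neq0$, the first sheaf contains a nonzero constant, so both inclusions are equalities. Then $F=S$, and $S$ is normal with rational Gorenstein singularities, that is, with rational double points.

Next, write $F=mS+S'$, where $S'$ does not contain $S$. By adjunction, $\omega_S^{\otimes m}\cong\mathcal O_S(-S')$. Moreover $K_{\widetilde S}=\nu^*K_S-\Delta$ with $\Delta$ effective. So $-mK_{\widetilde S}$ is effective, and $\widetilde S$ is not of general type. This proves the first assertion.

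Suppose now that the general fibre is abelian and that every fibre is of the first kind. The minimal resolution of a fibre has trivial canonical bundle and $\chi(\mathcal O)=0$. It is thus an abelian surface, and contains no rational curve. Hence $\pi$ is smooth. Then $R^1\pi_*\mathbf Q$ is constant, and the invariant cycle theorem gives $H^1(X,\mathbf Q)\ne0$, a contradiction. ∎

*Proof of Proposition 1.* Let $D$ be a prime divisor which is not big. We claim that its class is a positive combination of tame surfaces.

If no multiple of $D$ moves, this follows from (B). Otherwise, since $D$ is prime, some multiple of $D$ moves without fixed component. By (A), on some model $X'$ it is a positive multiple of the pull-back of an ample class under a fibration $X'\to B$. The general fibre has trivial canonical bundle. As $X$ is not of type (F), it is an abelian surface, and $B\cong\mathbf P^1$ because $H^1(\mathcal O_X)=0$. Lemma 2 provides a fibre with tame components. Their strict transforms on $X$ are tame, which proves the claim.

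By b), there is an effective ample $\mathbf Q$-divisor $A$ with tame components. By Lemma 1 its support is constant cycle; let $\xi_X$ be its class. If $S$ is any tame surface in $X$, then $A+\varepsilon S$ is ample for small $\varepsilon>0$, so $S$ is also constant cycle of class $\xi_X$. By a), these surfaces span $N^1(X)$, which gives the formula for $D\cdot\gamma$. Finally, every rational curve meets $A$, so its points have class $\xi_X$. ∎

We turn to Proposition 2. Given a class $\xi$ of degree $1$, let $V_\xi\subset N^1(X)$ be the subspace spanned by the constant cycle surfaces of class $\xi$. It is the same for all models of $X$.

**Lemma 3.** *If $X$ is of type* (F), *there are a model $X_0$, a fibration $\pi:X_0\to B$ in K3 surfaces or in curves of genus one, and a class $\xi$, such that*
$$N^1(X_0)=V_\xi+\pi^*\operatorname{Pic}(B)_{\mathbf Q}.\tag{$*$}$$

*Proof.* **K3 fibrations.** Let $\pi:X_0\to\mathbf P^1$ be such a fibration, and let $F$ be a smooth fibre. By [B1], the points on the rational curves of $F$ have a common class, and the square of an ample divisor on $F$ is a multiple of it. Its image $\xi$ in $CH_0(X_0)$ is therefore proportional to $H^2\cdot F$ for any ample $H$. In particular it does not depend on $F$.

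Let $H$ be ample on $X_0$. By the Bogomolov–Mumford theorem [M-M], its restriction to the geometric generic fibre is linearly equivalent to a sum of rational curves. Add up the Galois conjugates of this sum and take the closure. We obtain a constant cycle divisor $W_H$ of class $\xi$, which equals a positive multiple $mH$ modulo vertical divisors.

If all fibres are irreducible, this proves $(*)$. Otherwise, for $N\gg0$ the ample class $mH+NF$ is represented by an effective $\mathbf Q$-divisor whose support is the union of $W_H$ and of all the reducible fibres. By Lemmas 1 and 2, the components of these fibres belong to $V_\xi$, and $(*)$ follows again.

**Genus one fibrations.** Among all such fibrations $\pi:X_0\to B$ on all models of $X$, choose one for which the Picard number of $B$ is maximal. This is possible because that number is at most $\rho(X)$.

A desingularization of $B$ has $p_g=q=0$, since $X$ has no holomorphic forms of degree $1$ or $2$. It is not of general type, by the canonical bundle formula. By [BKL] its points are all rationally equivalent. Hence the general fibres $E_b$ all have the same class $E$ in $CH_1(X_0)$.

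We first treat the horizontal divisors. Torsion multisections are used for the same purpose in [H] and [L]. Let $D$ be a divisor of degree $d>0$ on the fibres. The geometric generic fibre has $d^2$ points $x$ with $dx\sim D$, and their sum is linearly equivalent to $dD$. Let $W_D\subset X_0$ be the closure of this set. Then $W_D$ equals $dD$ modulo vertical divisors, and it is constant cycle of class
$$\xi_D=\tfrac1d\,D\cdot E .$$

The class $\xi_D$ is independent of $D$. Indeed, suppose $\xi_D\ne\xi_{D'}$. Then the classes $\xi_{D+kD'}$, for $k\ge0$, are pairwise distinct, so the divisors $W_{D+kD'}$ are pairwise disjoint. They are thus pairwise orthogonal for the form $(A,A')\mapsto\deg(A\cdot A'\cdot H)$, where $H$ is ample. This form has signature $(1,\rho(X)-1)$. Hence all but finitely many of them are isotropic, and any two isotropic ones are proportional. So for some $k\ne l$, the divisors $D+kD'$ and $D+lD'$ are proportional modulo vertical divisors. Vertical divisors have zero product with $E$, so $\xi_{D+kD'}=\xi_{D+lD'}$, a contradiction. We write $\xi$ for the common class.

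We now treat the vertical divisors. Choose a desingularization $\widetilde B\to B$, and a smooth projective threefold $Y$ with a birational morphism $p:Y\to X_0$ and a morphism $f:Y\to\widetilde B$ lifting $\pi$. Only finitely many divisors are mapped to points by $\pi$, and their valuations restrict to divisorial valuations of $\mathbf C(B)$. We may therefore assume that the strict transform of every vertical prime divisor of $X_0$ maps onto a curve of $\widetilde B$.

Let $S$ be a vertical prime divisor, and let $\Gamma\subset \widetilde B$ be the corresponding curve. Consider the relatively minimal model of $f$ at the generic point of $\Gamma$. By Kodaira's classification there are two cases.

* Its special fibre is geometrically a union of rational curves. Then $f^{-1}(b)$ is a connected union of rational curves for general $b\in\Gamma$. It meets the strict transform of $W_D$, which maps onto $\widetilde B$. So $S\in V_\xi$.

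* Its special fibre is a multiple of a smooth curve of genus one. The other divisors of $Y$ dominating $\Gamma$ are then obtained by blowing up. The holomorphic $3$-form vanishes along them, so they are contracted by $p$. The divisors of $Y$ mapped by $f$ to a point are also contracted by $p$, by the choice of $\widetilde B$. Hence $p_*f^*\Gamma$ is a positive multiple of $S$.

Thus $N^1(X_0)$ is spanned by $V_\xi$ and the classes $M=p_*f^*A$, with $A$ very ample on $\widetilde B$. The system $|M|$ has no fixed component, and $M$ is trivial on the general fibre of $\pi$. By (A), after flops over $B$ we obtain a factorization $X'\to B'\to B$, where $B'\to B$ is birational and $M$ is the pull-back of a $B$-ample class on $B'$. The maximality of the Picard number of $B$ forces $B'=B$. Therefore $M\in\pi^*\operatorname{Pic}(B)_{\mathbf Q}$, which proves $(*)$. ∎

*Proof of Proposition 2.* Let $X_0$, $\pi$ and $\xi$ be as in Lemma 3. We prove the Proposition with $\xi_X=\xi$.

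**Step 1. The points of a vertical rational curve $R\subset X_0$ have class $\xi$.**

Write an ample class as $v+\pi^*b$ with $v\in V_\xi$. Then $\deg(v\cdot R)>0$, so $R$ meets a constant cycle surface of class $\xi$.

**Step 2. The Proposition holds for $X_0$.**

The product of three classes pulled back from $B$ is zero. So $(*)$ gives the assertion on triple products, and it remains to compute $c_2(X_0)\cdot\pi^*b$.

For a K3 fibration with smooth fibre $F$, the class $c_2(X_0)\cdot F$ is the image of $c_2(F)$, which equals $24\,\xi$ by [B-V].

For a genus one fibration, let $\Gamma\subset B$ be a general very ample curve and $S=\pi^{-1}(\Gamma)$. The surface $S$ is smooth and $K_S$ is pulled back from $\Gamma$, so
$$c_2(X_0)_{|S}=c_2(S)-K_S^2=c_2(S).$$
Let $S^\circ$ be the complement in $S$ of the fibres made of rational curves. On $S^\circ$ the reduced fibres are smooth, so the saturation of $\pi^*\Omega^1_\Gamma$ is a sub-bundle of $\Omega^1_S$. This line bundle and the quotient each have a power pulled back from $\Gamma$. Hence $c_2(S)$ vanishes on $S^\circ$. It is therefore supported on vertical rational curves, and Step 1 applies.

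**Step 3. Every point of $X_0$ lies on a vertical curve of geometric genus at most $1$.**

This holds for a general point; for a K3 fibration, we use the fact that a projective K3 surface is covered by curves of geometric genus one ([M-M], [B-V]). By countability, such curves of bounded degree pass through a dense set of points. The assertion follows by specialization, since each component of a limit is vertical and has geometric genus at most $1$.

**Step 4. Passing through the flops.**

Let $X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_m=X$ be a sequence of flops. We prove the following by induction on $k$:

*The Proposition holds for $X_k$, and there is a closed subset $Z_k\subset X_k$ of dimension at most $1$, all of whose points have class $\xi$, such that the birational map $X_k\dashrightarrow X_0$ embeds $U_k=X_k\smallsetminus Z_k$ as an open subset of $X_0$.*

For $k=0$ we take $Z_0=\varnothing$. Assume the statement for $k$, and let $X_k\to\overline X\leftarrow X_{k+1}$ be the next flop, with $\overline X$ projective. It is enough to show that the points of the exceptional locus of $X_k\to\overline X$ have class $\xi$.

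Indeed, take a common resolution of $X_k$ and $X_{k+1}$ which is an isomorphism away from their exceptional loci. All points lying over these loci then have class $\xi$. Given a polynomial of degree $3$ in divisors and Chern classes, its pull-backs from $X_k$ and from $X_{k+1}$ agree on the complementary open set. By the localization sequence they differ by a multiple of $\xi$. So the Proposition holds for $X_{k+1}$. For $Z_{k+1}$ we take the union of the flopped curves and of the strict transform of $Z_k$.

So let $\Lambda\subset X_k$ be a connected component of the exceptional locus, and let $z\in\overline X$ be its image. Since $\Lambda$ is a connected union of rational curves, its points all have the same class. If $\Lambda$ meets $Z_k$, that class is $\xi$. Otherwise $\Lambda\subset U_k$, and we may regard it as a subset of $X_0$. If it meets a vertical rational curve, we conclude by Step 1. Suppose that it meets none; we shall reach a contradiction by Mori's bend-and-break argument.

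Let $C$ be a component of $\Lambda$. It is rational, hence not vertical. By Step 3, each point of $C$ lies on a vertical curve of geometric genus $1$. These curves form countably many families. So there are a relatively minimal elliptic surface $\mathcal E\to T$ over a smooth projective curve, a section $\sigma\subset\mathcal E$, and a rational map $q:\mathcal E\dashrightarrow X_0$ such that:

* $q$ sends the general fibre onto a vertical curve;
* $q$ sends $\sigma$ onto $C$.

The image of $q$ is a surface, because $C$ is not vertical. Composing $q$ with $U_k\to\overline X$ gives a rational map $\bar q:\mathcal E\dashrightarrow\overline X$. It is generically finite onto its image and contracts $\sigma$ to $z$. Let $\mathcal E'\to\mathcal E$ be a sequence of blow-ups on which $q$ and $\bar q$ are morphisms. We claim that some fibre of $\mathcal E'\to T$ contains a rational curve $R$ such that $\bar q(R)$ is a curve through $z$.

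Suppose first that $\mathcal E\to T$ has a singular fibre. Its inverse image in $\mathcal E'$ is a connected union of rational curves which meets the strict transform of $\sigma$. It is not contracted by $\bar q$, since the general fibre is not. Its image is thus a connected curve through $z$, and the claim follows.

Suppose now that all fibres are smooth. Then $\sigma^2=0$. By the Hodge index theorem, a curve contracted by a generically finite morphism has negative square. So $\bar q$ has a point of indeterminacy on $\sigma$. The inverse image of this point in $\mathcal E'$ is again a connected union of rational curves which meets the strict transform of $\sigma$ and is not contracted. The claim follows in this case too.

The curve $\bar q(R)$ passes through $z$, so its strict transform in $X_k$ meets $\Lambda$. Over a punctured neighbourhood of $z$, the varieties $\overline X$, $X_k$ and $X_0$ are identified, and $q$ coincides with $\bar q$. Hence $q(R)$ is a rational curve of $X_0$ which meets $\Lambda$. It is vertical, because $\pi\circ q$ factors through $T$. This is the required contradiction. ∎

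**Remarks.** 1) Proposition 2 needs no hypothesis on the effective cone. The Theorem therefore holds for every Calabi–Yau threefold which is of type (F) or satisfies a) and b).

2) Lemma 1 uses tameness only through the vanishing of the Albanese kernel. Bloch's conjecture predicts this vanishing for every surface with $p_g=0$, and a proof has been announced in [O]; we have not used it. If $S\subset X$ is a prime divisor with $h^0(\mathcal O_X(S))=1$, then $h^0(\omega_S)=0$, so its desingularization has $p_g=0$. Granting [O], the conclusion of Proposition 1 holds whenever such divisors, big or not, span $N^1(X)$ and have an ample positive combination.

The method gives nothing when all nonzero effective divisors on $X$ are big. For $\rho(X)=1$ the Theorem is trivial, but we cannot compare $c_2(X)\cdot H$ with $H^3$. For $\rho(X)\ge2$ this situation occurs for some threefolds with infinitely many birational automorphisms [Og], and the question on triple products is not settled here. Nor have we treated $c_3(X)$. In dimension four, the analogue of Lemma 1 would involve correspondences between surfaces with $p_g>0$, and seems to require the general form of Bloch's conjecture.

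## References

[B1] A. Beauville: *On the Chow ring of a K3 surface.* arXiv preprint (September 2001).

[B2] A. Beauville: *On the splitting of the Bloch–Beilinson filtration.* Algebraic cycles and motives, vol. 2, London Math. Soc. Lecture Note Ser. **344** (2007), 38–53.

[B-V] A. Beauville, C. Voisin: *On the Chow ring of a K3 surface.* J. Algebraic Geom. **13** (2004), 417–426.

[Ba] I. Bazhov: *On the Chow group of zero-cycles of Calabi–Yau hypersurfaces.* Manuscripta Math. **152** (2017).

[BKL] S. Bloch, A. Kas, D. Lieberman: *Zero cycles on surfaces with $p_g=0$.* Compositio Math. **33** (1976), 135–145.

[D] P. Deligne: *Théorie de Hodge III.* Publ. Math. IHÉS **44** (1974), 5–77.

[F] L. Fu: *Decomposition of small diagonals and Chow rings of hypersurfaces and Calabi–Yau complete intersections.* Adv. Math. **244** (2013), 894–924.

[H] D. Huybrechts: *Curves and cycles on K3 surfaces* (with an appendix by C. Voisin). Algebr. Geom. **1** (2014), 69–106.

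[H-K] Y. Hu, S. Keel: *Mori dream spaces and GIT.* Michigan Math. J. **48** (2000), 331–348.

[K1] Y. Kawamata: *On the length of an extremal rational curve.* Invent. Math. **105** (1991), 609–611.

[K2] Y. Kawamata: *On the cone of divisors of Calabi–Yau fiber spaces.* Internat. J. Math. **8** (1997), 665–687.

[KMM] S. Keel, K. Matsuki, J. McKernan: *Log abundance theorem for threefolds.* Duke Math. J. **75** (1994), 99–119; corrections, ibid. **122** (2004), 625–630.

[Ko] J. Kollár: *Flops.* Nagoya Math. J. **113** (1989), 15–36.

[K-M] J. Kollár, S. Mori: *Birational geometry of algebraic varieties.* Cambridge Tracts in Math. **134** (1998).

[L] H.-Y. Lin: *Lagrangian constant cycle subvarieties in Lagrangian fibrations.* Int. Math. Res. Not. (2020), 14–24.

[M-M] S. Mori, S. Mukai: *Mumford's theorem on curves on K3 surfaces.* Algebraic Geometry (Tokyo/Kyoto 1982), Lecture Notes in Math. **1016** (1983), 351–352.

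[O] OpenAI: *Bloch's conjecture for surfaces with $p_g=0$.* Preprint (September 2026), github.com/openai/math.

[Og] K. Oguiso: *Automorphism groups of Calabi–Yau manifolds of Picard number 2.* J. Algebraic Geom. **23** (2014), 775–795.

[R] A. A. Rojtman: *The torsion of the group of 0-cycles modulo rational equivalence.* Ann. of Math. **111** (1980), 553–569.
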